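\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of linear convergence\\ for polytope Lyapunov functions of LSS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guglielmi, Laglia and Protasov that the polytope
method finds the Lyapunov exponent of an irreducible linear switching system (LSS) with an
error at most $C\tau+\eps$. Here $\tau$ is the dwell time and $\eps$ is the tolerance of the
polytope. The quantitative theory of irreducibility behind the original proof is replaced by one
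observation: the vectors on which a sequence of norms tends to zero form a linear subspace.
The constant $C$ is uniform for $\eps$ in any bounded interval. The original statement omits
this boundedness, and we show by an example that it is false without it.
For small $\tau$ we give a second short proof, based on the Cayley--Hamilton theorem.
It needs no irreducibility and yields an explicit constant in terms of the dimension and the
eigenvalues.

\medskip
\noindent\textbf{AMS 2010} \emph{subject classification:} 15A60, 34D08, 93D30
\end{abstract}

\section{Introduction}

A continuous-time linear switching system (LSS) is an equation
\begin{equation}\label{main}
\dot x(t)\ =\ A(t)\,x(t),\qquad A(t)\in\cA,\quad t\ge 0,
\end{equation}
where $\cA$ is a compact family of real $d\times d$ matrices and the switching law $A(\cdot)$
is measurable. Its \emph{Lyapunov exponent} $\sigma(\cA)$ is the fastest exponential rate of
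growth of the trajectories, and the system is stable exactly when this rate is negative.

Polytope Lyapunov functions have been used to bound $\sigma(\cA)$ since the work of Molchanov
and Pyatnitskii~\cite{MP}. Guglielmi, Laglia and Protasov~\cite{GLP} construct them by applying
the algorithm of~\cite{GP} to the matrices $e^{\tau A}$, $A\in\cA$. This gives a lower bound
$\beta(\tau)$ for $\sigma(\cA)$, a polytope $P$ that is extremal up to a tolerance $\eps$, and an
upper bound $\alpha(P)$. The method is justified by their linear convergence theorem
\cite[Theorem~1]{GLP}, which asserts that
$\alpha(P)-\beta(\tau)\le C\tau+\eps$ for irreducible families. That theorem is the subject of
this paper. Its analogue for mixed discrete-continuous systems appears in~\cite{CGPS}, and a
quadratic rate under a dwell time constraint was obtained in~\cite{MeP}.

The difficulty is that the norm generated by $P$ changes with $\tau$, while $C$ must not.
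The proof in~\cite{GLP}, the only one we know, compares this norm with the Euclidean one by
means of the Kozyakin--Pokrovsky measure of irreducibility (see~\cite{K}). One proves that the
measure vanishes only for reducible families and that it controls all contractive norms. One then
takes its minimum over the families $e^{t\cA}$ with admissible $t\in[1,2]$, using continuity, and
transfers the result to small $\tau$ along a dyadic system of admissible numbers. We need none of
these steps. Our results can be summarized as follows:

\smallskip
1) If the norms $\|\cdot\|_n$ of the polytopes degenerate, then $\{z \mid \|z\|_n\to0\}$ is a
nontrivial proper invariant subspace. Together with Taylor's formula, this proves the theorem
for all compact irreducible families and all admissible dwell times (Theorem~\ref{th1}).

\smallskip
2) For small $\tau$, no comparison of norms is needed at all. Each matrix can be treated
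separately, the family may be reducible, and the constant is explicit (Theorem~\ref{th2}).
\smallskip

One correction to the statement is necessary. In~\cite{GLP} a single constant $C(\cA)$ is
claimed for all $\eps\ge0$. The proof there works with the shifted family
$\cA-(\beta+\eps)I$, and its constants depend on the size of the shift. In fact the claim fails as
$\eps\to\infty$, already for two $2\times2$ matrices (\S\ref{sec:ex}). We prove it for
$0\le\eps\le E$, where $E$ is arbitrary. In the algorithm $\eps$ is small, so one can take $E=1$.

Extracting an invariant subspace from degenerating norms is an old idea, which goes back to
Barabanov~\cite{B}. The closest results are those of Wirth~\cite{W} and of Mason and
Wirth~\cite{MW}, who bound the eccentricity of extremal norms over compact sets of irreducible
families. We apply the idea to norms that need not be extremal and to the families
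$e^{\tau\cA}$, which collapse to the identity matrix as $\tau\to0$. The concluding step
(Lemma~\ref{l3}) is taken from~\cite{GLP}. The use of the Cayley--Hamilton theorem to estimate
powers of a matrix is also well known, see, for instance,~\cite{Bo}. Estimates that depend only on
the dimension and on the spectral radii were obtained in~\cite{PJ,P} for the Euler discretization
of systems with real spectra. They rest on Markov--Bernstein inequalities, and they depend on
$d$ much more mildly than ours.

The paper is organized as follows. In Section~2 we state and prove Theorem~\ref{th1} and give
the example. The proof is complete in \S\ref{sec:proof} and uses no result
of~\cite{GLP}. Section~3 contains Theorem~\ref{th2}, which is not needed for Theorem~\ref{th1}.

Throughout, $\|\cdot\|$ is the Euclidean norm, and each vector norm and its operator norm are
denoted by the same symbol. We write $I$ for the identity matrix,
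$e^{\tau\cA}=\{e^{\tau A}\mid A\in\cA\}$, and $a=\max_{A\in\cA}\|A\|$. All polytopes are symmetric
about the origin and different from $\{0\}$. If $P$ has nonempty interior, then $\|\cdot\|_P$ is
the norm with unit ball $P$.

\section{Linear convergence for irreducible switching systems}

In this section we recall the two bounds for the Lyapunov exponent and estimate the distance
between them.

\subsection{The two bounds and admissible dwell times}

The \emph{joint spectral radius} of a compact family $\cB$ is
$\rho(\cB)=\lim_{k\to\infty}\max_{B_i\in\cB}\|B_k\cdots B_1\|^{1/k}$. It is at least the spectral
radius $\rho(B)$ of every $B\in\cB$, and at most $\max_{B\in\cB}\|B\|_*$ for every operator norm
$\|\cdot\|_*$. For $\tau>0$ we put
$$
\beta\ =\ \beta(\tau)\ =\ \tau^{-1}\ln\rho(e^{\tau\cA}).
$$
Since $e^{-\tau a}\le\rho(e^{\tau A})\le\rho(e^{\tau\cA})\le e^{\tau a}$ for $A\in\cA$, we have
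\begin{equation}\label{beta}
|\beta(\tau)|\ \le\ a .
\end{equation}
A vector $w$ at a point $v\in P$ is \emph{directed inside} $P$ if
$v+\eta w\in\operatorname{int}P$ for some $\eta>0$. Let $\alpha(P)$ be the infimum of the numbers
$\alpha$ such that, for all $A\in\cA$, the vector $(A-\alpha I)v$ is directed inside $P$ at every
vertex $v$. These quantities are of interest because $\beta(\tau)\le\sigma(\cA)\le\alpha(P)$
\cite[Proposition~1]{GLP}, although we shall not use this inequality.

\begin{defi}
Let $\eps\ge0$. A polytope $P$ is \emph{$\eps$-extremal} for $e^{\tau\cA}$ if
$e^{\tau A}P\subset e^{\tau(\beta+\eps)}P$ for all $A\in\cA$. For $\eps=0$ it is called
\emph{extremal}.
\end{defi}

A family is \emph{irreducible} if its matrices have no common invariant subspace other than
$\{0\}$ and $\re^d$. This property can be lost in passing from $\cA$ to $e^{\tau\cA}$, so some
dwell times have to be excluded. We call $\tau>0$ \emph{resonant} for a matrix $A$ if
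$\tau(\mu-\mu')\in2\pi i\,\z$ for two distinct eigenvalues $\mu,\mu'$ of $A$. A matrix has only
finitely many resonant numbers in $(0,1]$, and none if its spectrum is real.

\begin{defi}\label{d2}
Given an irreducible family $\cA$, fix an irreducible subfamily $\cA_f\subset\cA$ and a set
$J\subset(0,1]$ whose closure contains no number resonant for a matrix of $\cA_f$.
The elements of $J$ are called \emph{admissible}.
\end{defi}

In~\cite{GLP} one fixes a finite irreducible subfamily $\cA_f$, and the admissible numbers lie
outside a fixed open set that covers its resonant numbers in $(0,2]$. So Definition~\ref{d2}
includes that setting. As there, $\cA_f$ and $J$ are chosen once and for all, and constants may
depend on this choice.

\subsection{The convergence theorem}\label{sec:proof}

\begin{theorem}\label{th1}
Let $\cA$ be a compact irreducible family and let $E\ge0$. There is a constant $C=C(\cA,E)$
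such that
\begin{equation}\label{est}
\alpha(P)-\beta(\tau)\ \le\ C\tau+\eps
\end{equation}
for every admissible $\tau$, every $\eps\in[0,E]$, and every polytope $P$ that is
$\eps$-extremal for $e^{\tau\cA}$.
\end{theorem}

\begin{cor}
For admissible $\tau$ and extremal polytopes $P$, we have $\alpha(P)-\beta(\tau)\le C(\cA)\,\tau$.
\end{cor}

We begin with a standard fact on matrix functions (see~\cite[Chapter~1]{H}; it plays the role of
\cite[Lemma~1]{GLP}) and recall its proof.

\begin{lemma}\label{l1}
If $\tau>0$ is not resonant for $A$, then $A$ is a real polynomial in $e^{\tau A}$.
In particular, every subspace invariant under $e^{\tau A}$ is invariant under $A$.
\end{lemma}

\begin{proof}
The function $e^{\tau z}$ has nonzero derivative and takes distinct values at distinct
eigenvalues $\mu$ of $A$. Choose a polynomial $q$ that agrees to order $d$ with the
corresponding local inverse of this function at each point $e^{\tau\mu}$. Then $q(e^{\tau z})-z$
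has a zero of order at least $d$ at each $\mu$, so $q(e^{\tau A})=A$. The coefficients of $q$ can
be replaced by their real parts.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l2}
For every $L\ge0$ there is $h>0$ with the following property. Suppose a norm $\|\cdot\|_*$
has maximum $1$ on the Euclidean unit sphere, and for some admissible $\tau$ we have
$\|e^{\tau A}\|_*\le e^{\tau L}$, $A\in\cA_f$. Then $h\|x\|\le\|x\|_*\le\|x\|$ for all $x\in\re^d$.
\end{lemma}

\begin{proof}
Otherwise there are such norms $\|\cdot\|_n\le\|\cdot\|$, with dwell times $\tau_n$, and
Euclidean unit vectors $x_n,y_n$ for which $\|x_n\|_n\to0$ and $\|y_n\|_n=1$. Passing to a
subsequence, we assume that $x_n\to x$, $y_n\to y$ and $\tau_n\to\tau\in[0,1]$. Consider the
linear subspace
$$
V\ =\ \bigl\{\,z\in\re^d\ \bigm|\ \|z\|_n\to0\,\bigr\}.
$$
As $\|\cdot\|_n\le\|\cdot\|$, we have $\|x\|_n\to0$ and $\|y\|_n\to1$. Thus $V$ contains
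$x\ne0$ and does not contain $y$.

Let $t_n=k_n\tau_n\to t$, where the $k_n$ are nonnegative integers. For $z\in V$ and
$A\in\cA_f$,
$$
\|e^{tA}z\|_n\ \le\ e^{t_nL}\,\|z\|_n+\|(e^{tA}-e^{t_nA})z\|\ \to\ 0,
$$
so $e^{tA}V\subset V$. If $\tau>0$, we take $k_n=1$ and obtain $AV\subset V$ from
Lemma~\ref{l1}, because $\tau$ lies in the closure of $J$. If $\tau=0$, we can reach every
$t\ge0$ by taking $k_n=\lfloor t/\tau_n\rfloor$, and differentiation at $t=0$ again gives
$AV\subset V$. This contradicts the irreducibility of $\cA_f$.
\end{proof}

It remains to pass from the exponential to its generator, which is done as in~\cite{GLP}.

\begin{lemma}\label{l3}
Let $P$ have nonempty interior. If $\|e^{\tau B}\|_P\le1$ and
$\|e^{\tau B}-I-\tau B\|_P<C\tau^2$, then the vector $(B-C\tau I)v$ is directed inside $P$ at
every point $v\in P$.
\end{lemma}

\begin{proof}
We have $\|I+\tau B\|_P<1+C\tau^2$. Hence, for $\eta=\tau/(1+C\tau^2)$,
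\[
v+\eta\,(B-C\tau I)v\ =\ \frac{(I+\tau B)v}{1+C\tau^2}\ \in\ \operatorname{int}P. \qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{th1}}

The linear span of $P$ is invariant under $e^{\tau\cA_f}$, and hence under $\cA_f$ by
Lemma~\ref{l1}. So $P$ has nonempty interior. Rescale $P$ so that the maximum of $\|\cdot\|_P$ on
the Euclidean unit sphere is $1$; this affects neither $\alpha(P)$ nor the $\eps$-extremality.

By~\eqref{beta}, we have $|\beta+\eps|\le L$, where $L=a+E$. Therefore Lemma~\ref{l2} applies to
$\|\cdot\|_P$, and $\|X\|_P\le h^{-1}\|X\|$ for every matrix $X$. Take $A\in\cA$ and put
$B=A-(\beta+\eps)I$. Then $\|e^{\tau B}\|_P\le1$ and $\|B\|\le a+L$. Since $\tau\le1$,
$$
\|e^{\tau B}-I-\tau B\|_P\ \le\ \frac{\tau^2}{h}\sum_{k\ge2}\frac{(a+L)^k}{k!}\ <\ C\tau^2,
\qquad C=\frac{e^{a+L}}{h}.
$$
By Lemma~\ref{l3}, the vector $\bigl(A-(\beta+\eps+C\tau)I\bigr)v$ is directed inside $P$ at every
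vertex $v$. Thus $\alpha(P)\le\beta+\eps+C\tau$. \qed

\subsection{An example in dimension 2: the tolerance must be bounded}\label{sec:ex}

Let $\cA=\{A_1,A_2\}$, where
$$
A_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
This pair is irreducible and has no resonant numbers. Fix any $\tau\in(0,1)$, and for $M\ge1$ take
the rectangle $P=[-M,M]\times[-1,1]$. Then $\|e^{\tau A_1}\|_P=1+\tau/M$ and
$\|e^{\tau A_2}\|_P=1+\tau M$. Hence $\rho(e^{\tau\cA})\le1+\tau M$, and $P$ is $\eps$-extremal with
$$
\eps\ =\ \tau^{-1}\ln(1+\tau M)-\beta(\tau)\ \ge\ 0 .
$$
At the vertex $v=(M,1)^T$, the second coordinate of $(A_2-\alpha I)v$ is $M-\alpha$. It must be
negative if this vector is directed inside $P$. So $\alpha(P)\ge M$, and
\begin{equation}\label{gap}
\alpha(P)-\beta(\tau)-\eps\ \ge\ M-\tau^{-1}\ln(1+\tau M).
\end{equation}
The right-hand side tends to infinity with $M$. Consequently, no single constant $C$
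makes~\eqref{est} true for all $\eps\ge0$, even when $\tau$ is fixed. Since $\eps$ grows only
logarithmically in $M$, replacing $C\tau+\eps$ by $C(\tau+\eps)$ would not help either.

\section{Linear convergence for arbitrary switching systems}

The constant $h$ in Lemma~\ref{l2} is not explicit, and for reducible families it may not
exist. We now show that for small dwell times this lemma can be bypassed.

\subsection{An explicit estimate}

\begin{theorem}\label{th2}
Let $\cA$ be any compact family, let $\eps\ge0$, and let $P$ be an $\eps$-extremal polytope for
$e^{\tau\cA}$ with nonempty interior. Let $R>0$ be such that
$\rho\bigl(A-(\beta+\eps)I\bigr)\le R$ for all $A\in\cA$. If $\tau\le1/(5dR)$, then
$$
\alpha(P)-\beta(\tau)\ \le\ 8\,d^{\,2}\,4^d R^2\,\tau+\eps .
$$
\end{theorem}

By~\eqref{beta}, any positive $R\ge2a+\eps$ is allowed. So for small $\tau$ the
estimate~\eqref{est} holds without irreducibility and without admissibility. The proof
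recovers the generator as the logarithm of a suitable power of its exponential. The following
lemma controls that logarithm in the norm of $P$.

\begin{lemma}\label{l4}
If $\|X\|_P\le2$ and $\rho(X)\le1/(4d)$, then $\|X^k\|_P\le4^{d-1}\,2^{-k}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $k\le d-1$ this follows from $\|X^k\|_P\le2^k$. Let $z^d+c_1z^{d-1}+\dots+c_d$ be the
characteristic polynomial of $X$. Then $|c_j|\le\binom dj(4d)^{-j}$, and so
$$
\sum_{j=1}^d 2^j|c_j|\ \le\ \Bigl(1+\frac1{2d}\Bigr)^d-1\ <\ 1 .
$$
For $k\ge d$, the Cayley--Hamilton theorem gives $X^k=-\sum_{j=1}^dc_jX^{k-j}$, and the bound
follows by induction.
\end{proof}

\subsection*{Proof of Theorem~\ref{th2}}

Take $A\in\cA$ and put $B=A-(\beta+\eps)I$, so that $\|e^{\tau B}\|_P\le1$. Let $s=n\tau$ be the
largest multiple of $\tau$ not exceeding $1/(5dR)$. Then $n\ge1$ and $s>1/(10dR)$.
The matrix $X=e^{sB}-I$ satisfies
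$$
\|X\|_P\le2,\qquad \rho(X)\ \le\ e^{1/(5d)}-1\ \le\ \frac1{5d-1}\ \le\ \frac1{4d}.
$$
The spectrum of $sB$ lies in the disc $|z|<\ln2$, where
$z=\sum_{k\ge1}(-1)^{k-1}(e^z-1)^k/k$. Hence $sB=\ln(I+X)$, the logarithm being given by its
Taylor series. The moduli of the Taylor coefficients of $[\ln(1+z)]^j$ are the coefficients of
$[-\ln(1-z)]^j$. Evaluating the latter at $z=1/2$, we obtain from Lemma~\ref{l4} that
$$
\|(sB)^j\|_P\ \le\ 4^{d-1}(\ln2)^j,\qquad j\ge1 .
$$
Since $\tau B=sB/n$, it follows that
$$
\|e^{\tau B}-I-\tau B\|_P\ \le\ \frac{4^{d-1}}{n^2}\sum_{j\ge2}\frac{(\ln2)^j}{j!}
\ =\ 4^{d-1}(1-\ln2)\,\frac{\tau^2}{s^2}\ <\ 8\,d^{\,2}\,4^dR^2\,\tau^2 .
$$
Lemma~\ref{l3} completes the proof. \qed

\begin{remark}
The order $R^2\tau$ cannot be improved. In the example of \S\ref{sec:ex} we have
$0<\beta+\eps\le M$, so one can take $R=M$. For $\tau M\le1$, the right-hand side of~\eqref{gap}
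is at least $M^2\tau/6$. We have not tried to optimize the dependence on $d$.
\end{remark}

\begin{remark}
Some restriction on $\tau$ is needed in both theorems. Let $\cA$ consist of the single matrix
$A=(2\pi/\tau)(A_2-A_1)$, with $A_1,A_2$ from \S\ref{sec:ex}. Then $e^{\tau A}=I$, so every polytope
is extremal and $\beta(\tau)=0$. On the other hand, $\alpha(P)\ge2\pi M/\tau$ for the rectangles
considered there.
\end{remark}

\end{document}
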